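\documentclass[amsmath,amssymb,aps,twocolumn,prb,floatfix]{revtex4}
\usepackage{bm}
\allowdisplaybreaks
\newcommand{\Win}{W_{\rm in}}
\newcommand{\Wout}{W_{\rm out}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title{Necessity of generalized time-translation invariance for equilibrium in driven, dissipative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A periodically driven system in contact with a heat bath usually pumps energy into the bath without end. An exception is known when the drive has a generalized time-translation symmetry, whose Noether charge replaces the energy. We prove that, for spins or fermions coupled linearly to thermal phonons, this is the only exception. Outside the sectors that carry the symmetry, the bath gains energy at a strictly positive rate, which on a lattice is extensive. The result holds for interacting systems at every coupling strength, driving frequency and nonzero temperature, even if the phonons occupy an arbitrarily narrow band. It uses no master equation and no assumption of relaxation. As an application, we show that a periodic Kekul\'e mass admits equilibrium only if it rotates uniformly.
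\end{abstract}

\maketitle

Periodic driving is now a standard way to give a material a band structure that it does not have at rest. Whether that band structure can be put to use depends on how its states are occupied, and in a solid this is decided by the competition between the drive and a heat bath.\cite{mori,sato} It is therefore important to know when the competition ends in thermal equilibrium.

Floquet theory alone does not settle the matter, since quasi-energies are fixed only up to multiples of the driving frequency $\Omega$ and cannot simply be inserted in a Boltzmann factor.\cite{kohn} Iadecola, Chamon, Jackiw and Pi\cite{icjp} found a resolution for the rotating Kekul\'e mass in graphene.\cite{kekule} There, a shift in time can be undone by a chiral rotation that leaves the coupling to the phonons unchanged. The Noether charge $Q$ of this symmetry acts as a generalized energy. Assuming weak coupling and equal a priori probabilities, they obtained the ensemble $e^{-\beta Q}$.

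Later work has mainly extended the list of sufficient conditions. Liu\cite{liu} formulated the rotating-frame condition for general systems and gave Floquet--Markov evidence that the occupations are not thermal without it. Shirai, Mori and Miyashita\cite{smm} and Iadecola, Neupert and Chamon\cite{inc} found conditions for golden-rule rates to obey detailed balance. At that order, a Floquet--Gibbs state also appears with no symmetry at all, when $\Omega$ is far above the energy scales of the system and the cutoff of the bath.\cite{shirai,sato} Narrow baths remain central to proposals for cooling driven matter.\cite{wanckel} In the opposite direction, Abou Salem and Fr\"ohlich\cite{asf} proved strictly positive entropy production for a driven two-level system, but for weak coupling to reservoirs at different temperatures and under a golden-rule condition. These results leave open whether strong coupling, interactions or a well-chosen bath spectrum can produce an exact equilibrium that no symmetry of the driven system accounts for.

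In this paper, we show that they cannot. We prove a converse to the construction of Ref.\ \onlinecite{icjp}: if the heating rate vanishes, then a generalized time-translation symmetry exists. For a finite system this gives a dichotomy. Either there is a conserved generalized energy and the heat stays bounded, or the heat grows at least linearly in time. For an interacting lattice system we obtain a lower bound on the heating rate per unit volume that is uniform in the volume. We then apply the criterion to an arbitrary periodic Kekul\'e mass and to two lattice models.

Our starting point is the Hamiltonian
\begin{align}\label{htot}
H_{\rm tot}(t)=H(t)+\sum_a S_aB_a+H_{\rm bath}\ .
\end{align}
The system occupies a box $\Lambda\subset\mathbb Z^\nu$ of side $\ell$, made of identical cells with $d$ states each. The case $\nu=0$, a single cell, describes an arbitrary finite system. $H(t)$ is a sum of translates of a finite-range term, which is piecewise continuous in $t$ with period $T=2\pi/\Omega$. Each cell carries $m$ Hermitian operators $S_a$, where $a$ labels both the cell and the channel. For fermions, all terms are even in the fermion operators.

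Each cell has its own phonon bath, shared by its $m$ channels. For a mode function $f(\omega)$, with one component for each $a$, we write
\begin{align*}
\phi(f)&=b(f)+b^\dagger(f)\ ,& W(f)&=e^{i\phi(f)}\ ,\\
f_t&=e^{i\omega t}f\ ,& E(f)&=\langle f,\omega f\rangle\ ,
\end{align*}
so that $[\phi(f),\phi(g)]=2i\,{\rm Im}\langle f,g\rangle$. The force is $B_a=\phi(g_a)$, where $g_a$ is the corresponding column of $J^{1/2}$ and the $m\times m$ matrix $J(\omega)\geq0$ is the spectral density. The response function of the bath is $\chi_{ab}(t)=2\,{\rm Im}\langle g_{a,t},g_b\rangle$. We assume that
\begin{align}\label{bath}
\int_0^\infty\! d\omega\,(\omega^{-1}+\omega^2)\tr J<\infty\ ,\quad \int\! dt\,|\chi_{ab}|<\infty\ ,
\end{align}
and that $J$ is smooth and positive definite on some open interval $I$, however short. Ohmic, sub-Ohmic and super-Ohmic baths with smooth cutoffs all qualify, and the size of $J$ is unrestricted. At $t=0$ the system is in an arbitrary state $\rho$ and is uncorrelated with the bath, which is thermal with $0<\beta<\infty$. We denote by $\mathcal E(t)$ the energy gained by the bath up to time $t$.

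We next state the symmetry in a form that does not presuppose a Lagrangian or a rotating frame. Let $u(t)$ be the propagator of $H(t)$ alone, and let $S_a(t)=u^\dagger(t)S_au(t)$, with $\ell\to\infty$ on a lattice. These operators generate a unital $C^*$-algebra $\mathcal A$, which is the part of the system that the bath can probe. A {\it sector} is a nonzero unital representation $\pi$ of $\mathcal A$, for example a subspace of fixed particle number. We call a sector {\it symmetric} if
\begin{align}\label{symm}
\big\|\pi\big[p\big(S_{a_1}(t_1+s),\dots,S_{a_n}(t_n+s)\big)\big]\big\|
\end{align}
is independent of $s\in\mathbb R$ for every noncommutative polynomial $p$ and all $t_1,\dots,t_n$. Equivalently, the shift $S_a(t)\to S_a(t+s)$ defines an automorphism of $\pi(\mathcal A)$. This condition involves neither $J$ nor $\beta$.

For a finite system, this is the symmetry of Ref.\ \onlinecite{icjp}. Continuous one-parameter groups of automorphisms of a finite-dimensional algebra are inner, so the full Hilbert space is a symmetric sector exactly when
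\begin{align}\label{Q}
S_a(t)=e^{iQt}S_a\,e^{-iQt}
\end{align}
for some Hermitian $Q$. Then $u(t)e^{iQt}$ commutes with every $S_a$, and it defines a rotating frame in which \eqref{htot} is static. Differentiating \eqref{Q} shows that $Q(t)=u(t)Qu^\dagger(t)$ obeys
\begin{align*}
\partial_tQ(t)+i[H(t),Q(t)]=0\ ,\quad [Q(t)-H(t),S_a]=0\ .
\end{align*}
It follows that the generalized energy
\begin{align}\label{qtot}
Q_{\rm tot}(t)=Q(t)+\sum_aS_aB_a+H_{\rm bath}
\end{align}
is conserved. For the rotating Kekul\'e mass, $Q(t)-H(t)$ is $\Omega/2$ times the axial charge.

Our main result is the following (see Appendix). Let $A\in\mathcal A$ be a local operator that vanishes in every symmetric sector. Let $\bar A(t)$ be its expectation value under the evolution \eqref{htot}, averaged over its translates in $\Lambda$ and over the times $nT\in[0,t]$. {\it For every $\delta>0$ there is a constant $c>0$ such that}
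\begin{align}\label{main}
|\bar A(t)|\geq\delta\quad\Longrightarrow\quad\mathcal E(t)\geq c\,|\Lambda|\,t
\end{align}
{\it for all sufficiently large $t$ and $\ell$, uniformly in the initial state $\rho$.} If no sector is symmetric we may take $A=1$, and the bound holds unconditionally. The operator $A$ is needed only to exclude states, such as an empty lattice, that are confined to symmetric sectors.

Consider first what \eqref{main} says about a finite system. The algebra $\mathcal A$ splits into irreducible blocks, and by the argument leading to \eqref{Q} a sector is symmetric exactly when all its blocks are. Take $A$ to be the projector onto the blocks that are not symmetric. It commutes with every $S_a(t)$. It also commutes with $u(T)$, which implements the shift by $T$ and so permutes these blocks among themselves. Hence $\bar A(t)=\tr\rho A$, and \eqref{main} gives linear heating whenever $\tr\rho A>0$. If instead $\tr\rho A=0$, then \eqref{qtot} is conserved on the occupied blocks, and $|\mathcal E(t)|\leq2\|Q\|+|\langle\sum_aS_aB_a\rangle_t|$. The last term is bounded by \eqref{bath}, because the Heisenberg operator of $B_a$ is the free field plus the convolution of $\chi$ with bounded operators. We conclude that
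\begin{subequations}\label{dich}
\begin{align}
\sup_{t\geq0}|\mathcal E(t)|<\infty\quad&\text{if }\tr\rho A=0\ ,\\
\liminf_{t\to\infty}\mathcal E(t)/t>0\quad&\text{if }\tr\rho A>0\ .
\end{align}
\end{subequations}
In particular, if $\rho$ has full rank or $\mathcal A$ is irreducible, the heating rate vanishes if and only if \eqref{Q} holds. In the irreducible case $u(T)e^{iQT}$ commutes with $\mathcal A$ and is a phase, so the eigenvalues of $Q$ are, up to a constant, the quasi-energies on a definite branch.

The mechanism behind \eqref{main} is a comparison between the phonons that arrive at the system and those that leave it. Let $U(t)$ be the propagator of $H(t)+\sum_aS_a\phi(g_{a,t})$, that is, of \eqref{htot} in the interaction picture of the bath. Fix a final time $t_f$, and set $X_a(t)=U^\dagger(t)S_aU(t)$ for $0\leq t\leq t_f$ and $X_a(t)=0$ otherwise. Define
\begin{align*}
&\Win(f)=W(f)\ ,\quad \Wout(f)=U^\dagger(t_f)W(f)U(t_f)\ ,\\
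&R_h(t,s)=\mathcal T\exp\Big[-i\int_s^tdt'\sum_ah_a(t')X_a(t')\Big]\ .
\end{align*}
Conjugation by $W(f)$ adds the classical force $h^f_a(t)=2\,{\rm Im}\langle f,g_{a,t}\rangle$ to $\phi(g_{a,t})$, so it turns $U(t)$ into $U(t)R_{h^f}(t,-\infty)$. With $h=h^f$, this gives the exact relations
\begin{widetext}
\begin{subequations}\label{io}
\begin{align}
\Win^\dagger(f)\,X_a(t)\,\Win(f)&=R_h^\dagger(t,-\infty)\,X_a(t)\,R_h(t,-\infty)\ ,\label{ret}\\
\Wout^\dagger(f)\,X_a(t)\,\Wout(f)&=R_h(\infty,t)\,X_a(t)\,R_h^\dagger(\infty,t)\ ,\label{adv}\\
\Wout^\dagger(f)\,\Win(f)&=R_h(\infty,-\infty)\equiv R_h\ .\label{smat}
\end{align}
\end{subequations}
\end{widetext}
Here $R_h$ is Bogoliubov's scattering operator.\cite{bogoliubov} We show in the Appendix that, when the heating rate vanishes, the modular flow of the time-averaged state (formally, the flow generated by the logarithm of its density matrix) translates the incoming phonons continuously in time. It does the same to the outgoing phonons with frequencies in $I$. By \eqref{smat}, it then translates the Fourier components of $X_a(t)$ in $I$. Causality and the boundedness of $S_a$ extend this to all frequencies, and removing the bath from $X_a(t)$ yields \eqref{symm}.

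As a by-product, the time-averaged correlation functions of the $X_a(t)$ obey the Kubo--Martin--Schwinger (KMS) condition whenever the heating rate vanishes. Under \eqref{Q} the $X_a(t)$ evolve with $Q_{\rm tot}(0)$, so this is the finite-coupling form of the ensemble of Ref.\ \onlinecite{icjp}.

Note that $I$ need not contain any transition frequency of the system, or any of its sidebands. The result therefore covers baths for which every golden-rule heating rate is zero, and it shows that the high-frequency equilibrium of Ref.\ \onlinecite{shirai} is never exact without the symmetry. Boundedness of the $S_a$ is essential here. A linearly forced harmonic oscillator, coupled to the bath through its position, does not satisfy \eqref{Q}, yet it absorbs no power from a nonresonant drive outside the phonon band.

We now apply \eqref{dich} to the model of Ref.\ \onlinecite{icjp}, allowing the Kekul\'e order parameter $\Delta(t)=|\Delta|e^{i\varphi}$ to be any smooth periodic function. We put the Dirac fermions on a finite grid, treated as a single cell, with single-particle Hamiltonian
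\begin{align}\label{kek}
\mathcal H(t)=\begin{pmatrix}K&\Delta(t)\\ \Delta^*(t)&-K\end{pmatrix}=\tau_3K+|\Delta|\,\tau_\parallel\ .
\end{align}
Here $K$ is the discretized $\bm\sigma\cdot\bm p$, the Pauli matrices $\tau_i$ act on the valley index, and $\tau_\parallel=\tau_1\cos\varphi-\tau_2\sin\varphi$. A bath satisfying our assumptions couples to the axial currents $S=\Psi^\dagger j\Psi$, where $j=\sigma_i|\bm x\rangle\langle\bm x|$ acts trivially on the valleys. The time derivatives of $S(t)$ are obtained by applying $\nabla=\partial_t+i[\mathcal H(t),\,\cdot\,]$ to $j$. With $v=i[K,j]\neq0$ and $\tau_\perp=i\tau_\parallel\tau_3$, we find
\begin{align*}
\nabla j=\tau_3v\ ,\qquad \nabla^2j=i[K,v]+2|\Delta|\,\tau_\perp v\ .
\end{align*}
If \eqref{Q} holds, the Fock-space trace of $(d^nS/dt^n)^2$ is constant. For $n\geq1$ it is a fixed multiple of $\tr(\nabla^nj)^2$, because $\nabla^nj$ is traceless. The case $n=2$ shows that $|\Delta|$ is constant. If this constant is not zero, then
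\begin{align*}
\nabla^3j=&-\tau_3\big([K,[K,v]]+4|\Delta|^2v\big)\\
&+2|\Delta|\,\tau_\parallel\big(\dot\varphi\,v+\{K,v\}\big)\ ,
\end{align*}
so $\tr(\nabla^3j)^2$ is a quadratic polynomial in $\dot\varphi$ with a positive leading coefficient. By continuity, $\dot\varphi$ is constant too. Thus, for any initial state of full rank, the static and uniformly rotating masses are the only ones that do not heat the bath linearly in time. An arbitrarily small ellipticity destroys the equilibrium.

The criterion is just as easy to use in the thermodynamic limit. Take an Ising model in any dimension, in a continuous periodic transverse field $g(t)$, with the baths coupled to $S_x=\sigma_x^z$. Then $\dot S_x(t)^2=4g(t)^2$. If $|g|$ varies, this relation is not invariant under shifts in any sector, and the heating is extensive for every initial state.

As a second example, take spinless fermions with continuous hoppings $w_{xy}(t)$ and finite-range density interactions, with the baths coupled to the site occupations $n_x$. For $x\neq y$,
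\begin{align*}
\big(i[n_y(t),\dot n_x(t)]\big)^2=|w_{xy}(t)|^2\,\big(n_x(t)-n_y(t)\big)^2\ .
\end{align*}
If $|w_{xy}|$ varies, comparing this relation at two times shows that $A=(n_x-n_y)^2$ vanishes in every symmetric sector. The heating is therefore extensive unless the two ends of each modulated bond are almost always equally occupied. A rotating Kekul\'e distortion of the honeycomb lattice is a modulation of this kind. Its equilibrium is thus lost once the bath resolves individual sites, however weakly.

In summary, we have shown that the generalized time-translation invariance of Ref.\ \onlinecite{icjp} is necessary for a periodically driven system of spins or fermions to stop heating a phonon bath. For finite systems it is necessary and sufficient, and there is no regime between bounded and linear heating. Our proof does not give the value of $c$ in \eqref{main}, which can be very small at high frequency, so long-lived approximate equilibria are not excluded. It also leaves open the cases of zero temperature and of a bath shared by infinitely many cells. A quantitative relation between $c$ and the violation of \eqref{symm} would be a useful next step.

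\appendix*
\begin{widetext}
\section{}

This Appendix contains the proof of Eq.\ \eqref{main}. The idea of deducing a local equilibrium condition from a vanishing rate of entropy production goes back to Holley's work on stochastic spin systems,\cite{holley} and our use of local operations is in the spirit of Araki and Sewell.\cite{as} We describe the bath in the Araki--Woods representation,\cite{aw} where $U(t)$ is given by its Dyson series. The initial state $\eta$ is represented by a vector $\Phi$, and $\mathcal E(t)$ is the expectation value in $U(t)\Phi$ of the generator of the free bath dynamics. We use four known results.

(i) The relative entropy $D$ of two states on a $C^*$-algebra is nonnegative, jointly convex and weak-$*$ lower semicontinuous, and it does not increase under restriction.\cite{op} It is unchanged on passing to normal extensions of the states, and it is finite only if the support of the first state lies under that of the second. For a finite mixture $\bar\eta=\sum_\zeta p_\zeta\eta_\zeta$ it obeys Donald's identity, $\sum_\zeta p_\zeta D(\eta_\zeta\|\eta')=\sum_\zeta p_\zeta D(\eta_\zeta\|\bar\eta)+D(\bar\eta\|\eta')$.

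(ii) A faithful normal state $\mu$ on a von Neumann algebra $\mathcal N$ is $\beta$-KMS for a unique automorphism group $\theta_s$, its rescaled modular group, which fixes the center pointwise.\cite{br} Let $W$ be a unitary in a von Neumann subalgebra $\mathcal M$, and suppose that $D(\mu(W^\dagger\cdot W)\|\mu)$ has the same finite value on $\mathcal M$ as on $\mathcal N$. By Petz's theorem,\cite{petz} the Connes cocycles on the two algebras then coincide. These cocycles have the form $W\theta_s(W^\dagger)$, so the modular groups of $\mu$ on $\mathcal M$ and on $\mathcal N$ agree on $W$.

(iii) Every derivation of a von Neumann algebra is inner.\cite{ks}

(iv) Lieb--Robinson bounds hold for bounded, time-dependent, finite-range interactions, with constants independent of the volume and of the on-site terms, which may be unbounded.\cite{nsy} We regard a cell together with its bath as one site. Then
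\begin{align}\label{lr}
\sum_b\big\|[X_b(s),X_a(t)]\big\|\leq C\,(1+|s-t|)^\nu\ .
\end{align}
Moreover, over bounded times, the evolution of a local operator is approximated in norm by the evolution restricted to a large ball around it, uniformly in the volume and the on-site terms.

Suppose that \eqref{main} is false. Then there are $t_k,\ell_k\to\infty$ and initial states $\rho_k$ with $|\bar A(t_k)|\geq\delta$ and $\mathcal E(t_k)<|\Lambda_k|t_k/k$. We will construct a symmetric sector in which $A$ does not vanish.

We begin by defining a limiting state. Take $t_f=t_k$, and call a pair $i=(n,x)$ with $nT\in[0,t_k]$ and $x\in\Lambda_k$ an origin. Let $M=M_k$ be the number of origins. An operator such as $X_a(t)$ or $\Win(f)$ defines a bounded family $Y=(Y_{k,i})$, obtained by translating it by $nT$ in time and by $x$ in space, and dropping whatever falls outside $\Lambda_k$. On the $C^*$-algebra of all bounded families, we define
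\begin{align}\label{mu}
\mu(Y)=\lim_k\frac1M\sum_i\eta(Y_{k,i})\ ,
\end{align}
where the limit is taken along a free ultrafilter. We work in the Gelfand--Naimark--Segal representation of $\mu$, with cyclic vector $\xi$. A family supported on a vanishing fraction of the origins is represented by zero, so the boundaries in space and time play no role.

All mode functions and forces below are supported on finitely many cells. Let $\mathcal D_I$ consist of the smooth mode functions with compact support in $I$, and let $\mathcal D$ be the real span of $\mathcal D_I$ and all the $g_{a,t}$. For $f\in\mathcal D$ the force $h^f$ is integrable. Since $J$ is smooth and invertible on $I$, the forces $h^f$ with $f\in\mathcal D_I$ are exactly the real functions whose Fourier transforms are smooth and compactly supported in $I\cup(-I)$. We call these forces band-limited. Let $\mathcal Y$ be the $*$-algebra generated by the $X_a(t)$, the $\Win(f)$ with $f\in\mathcal D$, and the $R_h$ with $h$ integrable. It contains $\Wout(f)$ by \eqref{smat}. Let $\mathcal N$ be the von Neumann algebra that $\mathcal Y$ generates on the closure $\mathcal K$ of $\mathcal Y\xi$.

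We must check that time integrals survive the limit \eqref{mu}. The argument leading to \eqref{io} also gives $\Win^\dagger(f)R_h\Win(f)=R_{h^f}^\dagger R_{h+h^f}$. In addition, $\|\partial_\lambda^nR_{h+\lambda h'}\|\leq(\max_a\|S_a\|\,\|h'\|_1)^n$. Together with \eqref{ret} and the Weyl relations, these show that $\Win(\lambda f)Y\Win^\dagger(\lambda f)$ is smooth in $\lambda$ in operator norm for $Y\in\mathcal Y$ and $f\in\mathcal D$. The vector $W(\lambda f)\Phi$ is smooth as well. Differentiating the identity $W(\lambda f)U(r)Y\Phi=U(r)\Win(\lambda f)R^\dagger_{\lambda h^f}(r,-\infty)Y\Phi$ at $\lambda=0$, we obtain
\begin{align}\label{mom}
\big\|\phi(g_{a,s})^n\,U(r)\,Y\Phi\big\|\leq C_Y\ ,\qquad n=1,2\ .
\end{align}
The constant is uniform in $k$ and $i$, and locally uniform in $r$, $s$ and the times appearing in $Y$. The Heisenberg equation for $X_a(t)$ is linear in the fields, so \eqref{mom} makes $X_a(t)Y\Phi$ uniformly Lipschitz in $t$ away from the ends of the time interval. In the same way, moving $\Win(\lambda g_{a,t})$ through $Y$ shows that $\Win(\lambda g_{a,t})Y\Phi$ is equicontinuous in $t$. Time integrals of products of these operators, applied to $Y\Phi$, are therefore approximated uniformly by finite sums. Consequently $X_a(t)$ is strongly continuous on $\mathcal K$, the operator $R_h$ is its time-ordered exponential there, and \eqref{io} holds in $\mathcal N$. In particular, $\mathcal N$ is generated by the $X_a(t)$ and the $\Win(f)$.

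Our first goal is to establish
\begin{subequations}\label{therm}
\begin{align}
\mu\big(W(f)\big)&=G(f)\equiv e^{-\frac12\langle f,\coth(\beta\omega/2)f\rangle}\ ,\label{therm1}\\
D(\mu_f\|\mu)&=\beta E(f)\ \text{ on }\mathcal N\ ,\qquad\mu_f\equiv\mu\big(W^\dagger(f)\cdot W(f)\big)\ ,\label{therm2}
\end{align}
\end{subequations}
both for $W=\Win$ with $f\in\mathcal D$ and for $W=\Wout$ with $f\in\mathcal D_I$. Let $\mathcal M_{\rm in}$ and $\mathcal M_{\rm out}$ be the von Neumann algebras generated by these two sets of operators. Equation \eqref{therm1} says that $\mu$ restricts to the free thermal state on each of them, and there the relative entropy in \eqref{therm2} equals $\beta E(f)$. By monotonicity, \eqref{therm2} thus follows from \eqref{therm1} and the upper bound $\frac12\sum_\pm D(\mu_{\pm f}\|\mu)\leq\beta E(f)$. For $\Win$, both of Eqs.\ \eqref{therm} hold in the product state $\eta$, and (i) carries the upper bound to the limit.

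For $\Wout$ we use the smallness of the heat. Let $\eta_{\rm ref}$ be the state that, at time $t_k$, is the product of the normalized trace on the system and the thermal state of the bath. Write $\eta_F=\eta(\Wout^\dagger(F)\cdot\Wout(F))$ for $F\in\mathcal D_I$. A unitary changes the entropy relative to this product state by $\beta$ times the change in bath energy.\cite{balance} Hence
\begin{align}\label{bal}
D(\eta_F\|\eta_{\rm ref})=\Sigma+\beta\,\eta\big(U^\dagger(t_k)\,\phi(i\omega F)\,U(t_k)\big)+\beta E(F)\ ,\qquad
\Sigma=\beta\mathcal E(t_k)+|\Lambda_k|\ln d+\tr\rho_k\ln\rho_k\ .
\end{align}
By assumption, $\Sigma/M\to0$. Fix $f\in\mathcal D_I$, and let $f^i$ be its translate to the origin $i$.

To prove \eqref{therm1}, we adjoin an independent thermal copy $\phi'$ of the bath and measure $q_i=\phi(f^i)+\phi'(\overline{f^i})$ at time $t_k$. Complex conjugation reverses the commutators, so the $q_i$ commute. By monotonicity, their joint distributions in $\eta$ and $\eta_{\rm ref}$ have relative entropy at most $\Sigma$. In $\eta_{\rm ref}$ they are Gaussian. Their covariances have finite range in space and decay rapidly in time, so the covariance matrix has norm at most some $V$ independent of $k$. For any angle $\alpha$, the function $Z=M^{-1}\sum_i\cos(q_i-\alpha)$ has Lipschitz constant $M^{-1/2}$. Gaussian concentration and the entropy inequality\cite{bg} then show that its two expectation values differ by at most $(2V\Sigma/M)^{1/2}$, which tends to zero. Their limits are $G(f)\,{\rm Re}[e^{-i\alpha}\mu(\Wout(f))]$ and $G(f)^2\cos\alpha$, which proves \eqref{therm1}.

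To prove the upper bound, we displace the outgoing modes at random. Number the origins $1,\dots,M$ in order of nondecreasing time. Let $\zeta_i$ be independent variables, equal to $\pm1$ with probability $\epsilon/2$ each and to $0$ otherwise, where $\epsilon=(\Sigma/M+1/k)^{1/2}\to0$. Put $F_i=\sum_{j\leq i}\zeta_jf^j$ and $\eta^{(i)}=\mathbb E\,\eta_{F_i}$, and consider the Holevo quantity $\mathcal C_i=\mathbb E\,D(\eta_{F_i}\|\eta^{(i)})$. Displacements commute as automorphisms and preserve $D$, so Donald's identity gives
\begin{align*}
\mathcal C_i-\mathcal C_{i-1}=\mathbb E\,D\big(\eta^{(i-1)}_{\zeta_if^i}\big\|\eta^{(i)}\big)\geq\frac\epsilon2\sum_\pm D\big(\eta^{(i-1)}_{\pm f^i}\big\|\eta^{(i)}\big)\ .
\end{align*}
It also gives $\mathcal C_M\leq\mathbb E\,D(\eta_{F_M}\|\eta_{\rm ref})\leq\Sigma+\epsilon M\beta E(f)$, because the linear term and the cross terms in \eqref{bal} average to zero. Summing over $i$, we find
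\begin{align}\label{holevo}
\frac1{2M}\sum_{i}\sum_\pm D\big(\eta^{(i-1)}_{\pm f^i}\big\|\eta^{(i)}\big)\leq\beta E(f)+\frac{\Sigma}{\epsilon M}\ ,
\end{align}
where the last term tends to zero.

It remains to see that the earlier displacements have no effect near the origin $i$. We claim that
\begin{align}\label{causal}
\sum_{j\leq i}\big\|[\Wout(f^j),Y_{k,i}]\big\|\leq C_Y
\end{align}
for $Y$ in a norm-dense subalgebra of $\mathcal Y$. For $Y=X_a(t)$, Eqs.\ \eqref{adv} and \eqref{lr} bound the sum by
\begin{align*}
C\sum_{n\geq0}\int_t^\infty ds\,\sum_b|h_b^f(s+nT)|\,(1+s-t)^\nu\ ,
\end{align*}
which is finite because $h^f$ decays faster than any power. Integrating over $t$ gives \eqref{causal} for $Y=R_h$ with $h$ compactly supported. For $Y=\Wout(f')$ with $f'\in\mathcal D$, it follows from the Weyl relations, since $f'$ is smooth on $I$. These operators generate a dense subalgebra, as claimed. Each displacement occurs with probability $\epsilon$, so $\eta^{(i)}(Y_{k,i})$ and $\eta^{(i-1)}(Y_{k,i})$ differ from $\eta(Y_{k,i})$ by at most $\epsilon C_Y$. After averaging over $i$, the two states in \eqref{holevo} therefore converge on $\mathcal Y$ to $\mu_{\pm f}$ and $\mu$. Joint convexity and lower semicontinuity give the upper bound, and \eqref{therm} is proved.

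We next ask to what extent the incoming and outgoing phonons determine $X_a(t)$. Let $\mathcal N_0$ be generated by $\mathcal M_{\rm in}$ and $\mathcal M_{\rm out}$. Suppose that $X'_a(t)$ is a second uniformly bounded, strongly continuous family of Hermitian operators on $\mathcal K$. Suppose that, with its own time-ordered exponentials but the same $\Win$ and $\Wout$, it satisfies \eqref{ret} for $f\in\mathcal D$, and \eqref{adv} and \eqref{smat} for $f\in\mathcal D_I$. We claim that
\begin{align}\label{rigid}
Z_a(t)\equiv X_a(t)-X_a'(t)\in\mathcal N_0'\ ,\qquad[X_a(s),X_b(t)]=[X'_a(s),X'_b(t)]\ ,
\end{align}
where the prime on an algebra denotes its commutant.

The proof uses an analyticity argument of the Reeh--Schlieder type.\cite{rs} A bounded function that vanishes on a half-line and is orthogonal to all band-limited forces is zero. Indeed, its Fourier transform is the boundary value of a function analytic in a half-plane, and it vanishes on an interval. By the Hahn--Banach theorem, it follows that the band-limited forces are dense in $L^1$ on any half-line.

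For integrable $h'$, let $Z_a[h'](t)$ be the difference between the right-hand sides of \eqref{ret} for $X$ and for $X'$, evaluated with the force $h'$. Expanding \eqref{smat} to first order in $f$ gives $\int dt\sum_ah_aZ_a=0$ for band-limited $h$. Conjugating this with an incoming displacement gives
\begin{align}\label{orth}
\int dt\sum_ah_a(t)\,Z_a[h'](t)=0
\end{align}
for band-limited $h$ and $h'$. Now let $h'$ be any integrable force, and choose band-limited forces within $1/n$ of it in $L^1(-\infty,n)$. The operator $Z_a[h'](t)$ is uniformly bounded, and it depends continuously on the restriction of $h'$ to $(-\infty,t)$. By dominated convergence, \eqref{orth} holds for this $h'$ as well. If $h'$ has compact support, then $Z_a[h'](t)-Z_a(t)$ vanishes at early times and is orthogonal to all band-limited forces, so it vanishes identically. By continuity, $Z_a[h']=Z_a$ for every integrable $h'$. Thus $Z_a(t)$ commutes with $\mathcal M_{\rm in}$, and the term of first order in $h'$ gives the equality of the commutators. The same argument, with \eqref{adv} and the opposite half-lines, shows that $Z_a(t)$ commutes with $\mathcal M_{\rm out}$. This proves \eqref{rigid}.

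We first use \eqref{rigid} to show that $\mathcal R=\mathcal N_0'\cap\mathcal N$ is the center of $\mathcal N$. For a unitary $y\in\mathcal R$, we may take $X'=yXy^\dagger$. Then \eqref{rigid} says that $[X_a(t),y]\in\mathcal R$ and that $[X_a(s),X_b(t)]$ commutes with $y$. By (iii), there are Hermitian $z_a(t)\in\mathcal R$ with $X_a(t)-z_a(t)\in\mathcal R'$. For any two of them, $z$ and $\tilde z$, we have $[z,\tilde z]=[X,\tilde X]-[X-z,\tilde X-\tilde z]\in\mathcal R'$. Hence $e^{i\lambda z}\tilde ze^{-i\lambda z}=\tilde z+i\lambda[z,\tilde z]$, and since the left side is bounded in $\lambda$, we get $[z,\tilde z]=0$. Each $z_a(t)$ therefore commutes with all the $X_b(s)$ and with $\mathcal M_{\rm in}$, and is central in $\mathcal N$. It follows that $X_a(t)\in\mathcal R'$, so $\mathcal R$ commutes with all the generators of $\mathcal N$.

Now let $P\in\mathcal N$ be the support projection of $\mu$. Because \eqref{therm2} is finite for both $f$ and $-f$, (i) shows that $P$ commutes with $\mathcal N_0$. Thus $P$ is central, and since $\xi$ is cyclic, $P=1$. The state $\mu$ is therefore faithful and has a modular group $\theta_s$. The modular groups of its restrictions to $\mathcal M_{\rm in}$ and $\mathcal M_{\rm out}$ are the free time evolution, by \eqref{therm1}. From \eqref{therm2} and (ii) we conclude that
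\begin{align}\label{cov}
\theta_s\big(\Win(f)\big)=\Win(f_s)\quad(f\in\mathcal D)\ ,\qquad\theta_s\big(\Wout(f)\big)=\Wout(f_s)\quad(f\in\mathcal D_I)\ .
\end{align}
Since $h^{f_s}(t)=h^f(t-s)$, applying $\theta_s$ to \eqref{io} shows that $X'_a(t)=\theta_s(X_a(t-s))$ is admissible in \eqref{rigid}. Hence
\begin{align}\label{central}
X_a(t)=\theta_s\big(X_a(t-s)\big)+Z_a(t)\ ,\qquad Z_a(t)\text{ central in }\mathcal N\ .
\end{align}

To pass from $X_a(t)$ to $S_a(t)$, we switch off the baths in a finite set of cells $L$. Let $U_L(t,r)$ be the propagator from $r$ to $t$ with the couplings $a\in L$ deleted, and let $\Gamma_L(t,r)=U^\dagger(t)U_L(t,r)U(r)$. This unitary is generated by $-\sum_{a\in L}X_a(t)\hat B_a(t)$, where $\hat B_a(t)=U^\dagger(t)\phi(g_{a,t})U(t)$. Let $\Gamma^\lambda_L$ be obtained by replacing $\hat B_a$ with $\lambda^{-1}\sin\lambda\hat B_a$ in the generator. We have
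\begin{align}\label{expB}
e^{i\lambda\hat B_a(t)}=\Win(f)\,R^\dagger_{h^f}(t,-\infty)\ ,\qquad f=\lambda g_{a,t}\ ,
\end{align}
so $\Gamma_L^\lambda$ is a Dyson series in elements of $\mathcal Y$ and defines an element of $\mathcal N$. Now $|x-\lambda^{-1}\sin\lambda x|\leq\lambda x^2$, and $U_L$ commutes with the fields of the cells in $L$. Duhamel's formula and \eqref{mom} therefore give
\begin{align*}
\big\|\big[\Gamma_L^\lambda(t,r)-\Gamma_L(t,r)\big]Y\Phi\big\|\leq\lambda\sum_{a\in L}\|S_a\|\,\Big|\int_r^tds\,\big\|\phi(g_{a,s})^2U(r)Y\Phi\big\|\Big|\leq C\lambda\ ,
\end{align*}
uniformly in $k$ and $i$. The same holds for the adjoint $\Gamma_L(r,t)$. Hence $\Gamma_L(t,r)$ preserves $\mathcal K$, where it is the strong limit of $\Gamma_L^\lambda(t,r)$ and a unitary element of $\mathcal N$.

For a local system operator $O$, let $\alpha_r(O)$ be the family defined by $U^\dagger(r)OU(r)$. This is a unital $*$-homomorphism, and it extends by continuity to norm limits of local operators. For $O\in\mathcal A$, put $\pi_r(O)=\alpha_r(u(r)Ou^\dagger(r))$. By (iv), the evolution of $S_a$ under $U_L$ converges in norm to its evolution in the isolated system as $L$ grows. The latter is the same at every origin, because $H(t)$ is periodic and translation invariant. Therefore
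\begin{align}\label{undress}
\pi_r\big(S_a(t)\big)=\lim_L\Gamma_L^\dagger(t,r)\,X_a(t)\,\Gamma_L(t,r)
\end{align}
in norm. On restricting to $\mathcal K$, each $\pi_r$ becomes a sector with values in $\mathcal N$. From $\Gamma_L(t,0)=\Gamma_L(t,r)\Gamma_L(r,0)$ we get $\pi_0(O)=\lim_L\Gamma_L^\dagger(r,0)\pi_r(O)\Gamma_L(r,0)$, so that
\begin{align}\label{norms}
\|e\,\pi_r(O)\|=\|e\,\pi_0(O)\|
\end{align}
for every central projection $e\in\mathcal N$.

We can now show that $Z_a(t)=0$ in \eqref{central}. Let $\kappa=\|S_a\|$. Since $X_a(t)=\pi_t(S_a(t))$, Eq.\ \eqref{norms} gives $\|e(X_a(t)+\kappa)\|=\|e\,\pi_0(S_a(t)+\kappa)\|$. For $e\neq0$, this number is continuous in $t$ and lies in the finite spectrum of $S_a+\kappa$, so it is constant. As $\theta_s$ fixes $e$, the positive operators $e(X_a(t)+\kappa)$ and $e\,\theta_s(X_a(t-s)+\kappa)$ have the same norm. They differ by $eZ_a(t)$. If $Z_a(t)$ were nonzero, it would have a spectral projection $e\neq0$ on which it has one sign and is bounded away from zero, and the two norms would differ. Hence $\theta_s(X_a(t))=X_a(t+s)$. Since $\mu$ is KMS for $\theta_s$, this also proves the KMS property stated in the text.

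Finally, this covariance, together with \eqref{cov} and \eqref{expB}, gives $\theta_s(\Gamma_L^\lambda(t,r))=\Gamma_L^\lambda(t+s,r+s)$. The same holds for the strong limit $\Gamma_L$. By \eqref{undress}, $\theta_s(\pi_0(S_a(t)))=\pi_s(S_a(t+s))$. Using \eqref{norms} with $e=1$, we obtain
\begin{align*}
\big\|\pi_0\big[p\big(S_{a_1}(t_1),\dots\big)\big]\big\|=\big\|\pi_s\big[p\big(S_{a_1}(t_1+s),\dots\big)\big]\big\|=\big\|\pi_0\big[p\big(S_{a_1}(t_1+s),\dots\big)\big]\big\|
\end{align*}
for every polynomial $p$. Thus $\pi_0$ is a symmetric sector, and $\pi_0(A)=0$ by hypothesis. On the other hand, \eqref{mu} gives $|\langle\xi,\pi_0(A)\xi\rangle|=\lim_k|\bar A(t_k)|\geq\delta$. This contradiction proves \eqref{main}.
\end{widetext}

\end{document}
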